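\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Harnack's bound for complete intersections]
{Harnack's bound for complete intersection curves in any codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{14P25, 14M10, 14H50}
\keywords{real algebraic curve, $M$-curve, complete intersection}

\begin{abstract}
We construct real complete intersection curves in $\PP^n$ with as many
real components as their genus allows. For every $n$ we obtain all
multidegrees with at most two entries larger than $7$, and all
multidegrees $(d,\dots,d)$ where $d$ has no prime factor larger than $7$.
For $n\le4$ we obtain every multidegree. The proof uses a sequence of
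small perturbations which reproduces its own hypotheses, and so may be
repeated indefinitely. The problem for an arbitrary multidegree is not
settled here.
\end{abstract}

\maketitle

\section*{Introduction}

Harnack~\cite{Ha} showed that a smooth real plane curve of genus $g$ has at
most $g+1$ real components, and that this bound is attained in every
degree. The bound holds for all smooth real curves, and a curve attaining
it is called an \emph{$M$-curve}. Hilbert~\cite{Hi} constructed $M$-curves
on quadric surfaces. It is natural to ask for Harnack's theorem in all
projective spaces: Given $d_1,\dots,d_{n-1}$, are there real hypersurfaces
of these degrees in $\PP^n$ whose complete intersection is an $M$-curve?

An affirmative answer, for complete intersections of any dimension, was
announced by Viro~\cite{Vi79}, and later by Itenberg and Viro using
patchworking (see~\cite{IV,Be}). To our knowledge, neither proof has
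appeared. The general results which have been published are asymptotic.
Itenberg and Viro~\cite{IV} for hypersurfaces, and Bertrand~\cite{Be} for
complete intersections in toric varieties, attain the leading term of the
bound when the dimension is fixed and the degrees grow. Brugall\'e, L\'opez
de Medrano, and Rau~\cite{BLR} give a combinatorial construction which
attains the bound exactly for type $(d,d)$ in $\PP^3$.

The classical constructions meet a definite obstacle in high codimension.
They start from an $M$-curve with \emph{bases}, which are disjoint arcs,
each containing a complete hypersurface section. Harnack's construction
raises the degree of one equation by any factor, but it uses two bases and
returns only one. It therefore cannot be applied to one equation after
another without end.

We give a construction which uses three bases, cut by forms of degrees $u$,
$2u$, and $4u$, and returns three bases of the same kind. It multiplies the
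degree $u$ of one equation by any factor up to $7$. Repeating it, we attain
Harnack's bound in every codimension, for every multidegree with entries at
most $8$ and for infinitely many others. For example, there are four real
quintics in $\PP^5$ which meet in a smooth curve with $4377$ real
components, and five real septics in $\PP^6$ which meet in a smooth curve
with $235{,}300$ real components. This falls short of the full statement:
we do not obtain the multidegree $(11,11,11,11)$ in $\PP^5$.

The method of small perturbations is that of Harnack and Hilbert, and bases
were introduced by Brusotti~\cite{Br}; see~\cite{Vi90} for an account.
Proposition~\ref{P:Harnack} is Harnack's construction, carried out on a
surface other than the plane. The new step is Proposition~\ref{P:seven}. We
state our results in Section~1, set up the perturbations in Section~2, and
give the proofs in Section~3. In Section~4, we describe what is missing for
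an arbitrary multidegree.

\section{Statement of results}

All forms have real coefficients. A \emph{curve of multidegree}
$(d_1,\dots,d_{n-1})$ is the common zero locus in $\PP^n$ of forms of
degrees $d_1,\dots,d_{n-1}$ whose differentials are independent at each of
its complex points. Such a curve is smooth and connected, and it has genus
$$
  g\ =\ 1+\tfrac12\,d_1\cdots d_{n-1}\,(d_1+\dots+d_{n-1}-n-1)\,.
$$

A \emph{scale} is a sequence of integers $1=u_0,u_1,\dots,u_m$, with
$m\ge0$, in which each ratio $u_{i+1}/u_i$ is an integer between $2$ and
$7$. An integer \emph{fits} the scale if it equals $e\,u_i$ for some $i$
and some integer $1\le e\le7$.

\begin{thm}\label{T:main}
 Let $n\ge2$. There is an $M$-curve of multidegree $(d_1,\dots,d_{n-1})$ in
 each of the following cases.
 \begin{enumerate}
  \item[(i)] The degrees fit a scale $u_0,\dots,u_m$, except possibly for
   one degree which is arbitrary and one which is an arbitrary multiple of
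   $u_m$.
  \item[(ii)] At most three of the degrees exceed $3$.
 \end{enumerate}
\end{thm}

\begin{cor}\label{C:cases}
 There is an $M$-curve of multidegree $(d_1,\dots,d_{n-1})$ when
 \begin{enumerate}
  \item[(a)] at most two of the degrees exceed $7$, or
  \item[(b)] at most one of the degrees has odd part exceeding $7$, or
  \item[(c)] $d_1\mid d_2\mid\cdots\mid d_{n-1}$ and $d_{n-1}$ has no prime
   factor exceeding $7$, or
  \item[(d)] $n\le4$.
 \end{enumerate}
\end{cor}

Indeed, (a) uses the scale with $m=0$ and (b) uses a scale of powers of
$2$. For (c), refine the chain $1\mid d_1\mid\cdots\mid d_{n-1}$ to one
with prime ratios. Case (d) is contained in Theorem~\ref{T:main}(ii).

\section{The method of small perturbations}

An \emph{arc} of a smooth real curve $A\subset\PP^n$ is a subset of
$A(\RR)$ homeomorphic to a closed interval. A form $f$ is \emph{based} on
an arc $I$ if every complex zero of $f$ on $A$ is simple and lies in the
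interior of $I$. We say that $A$ has \emph{bases of ranks}
$(k_1,\dots,k_s)$ if there are forms of degrees $k_1,\dots,k_s$ based on
pairwise disjoint arcs of a single component of $A(\RR)$.

\begin{lemma}\label{L:power}
 Suppose that $f$ is based on an arc of each of finitely many curves. For
 each $k\ge1$, there are forms of degree $k\deg f$, arbitrarily close to
 $f^k$, which are based on the same arcs.
\end{lemma}

\begin{proof}
 Simple real zeros persist, so every form near $f$ is based on these arcs.
 Two general forms near $f$ have no common zero on any of the curves. Take
 the product of $k$ general forms near $f$.
\end{proof}

We change one equation at a time. Let $C$ be a curve of some multidegree,
let $x$ be one of its equations, and let $Y$ be the scheme defined by the
others. Then $Y$ is a smooth surface near $C$. We write $\{a=0\}$ for the
curve cut on $Y$ by a form $a$. Every curve below is obtained from $C$ by
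taking unions and small perturbations, and so it lies in the smooth locus
of $Y$. Each perturbation parameter is chosen sufficiently small after all
the earlier choices have been made. Recall that a form of even degree has a
well-defined sign at each real point.

Let $A_i=\{a_i=0\}$, for $i$ in a nonempty finite set $S$, be smooth curves
of genera $g_i$. Suppose that they meet transversally, only at real points,
and that no three meet. Let $\nu$ be the number of nodes of their union.
Put $a=\prod_{i\in S}a_i$, and let $F$ be a form of the same degree as $a$
which vanishes at no node. For small real $\eps\ne0$, consider
\begin{equation}\label{E:pert}
  X\ =\ \{G=0\}\,,\qquad\text{where}\quad G\ =\ a+\eps F\,.
\end{equation}
At each node the function $a/F$ has a nondegenerate critical point, and $a$
has nonzero differential at the other points of the union. Thus $X$ is
smooth, of genus
\begin{equation}\label{E:genus}
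  g(X)\ =\ \sum_{i\in S}g_i+\nu-|S|+1\,.
\end{equation}
Near a node, $X(\RR)$ consists of two arcs, which lie in the two opposite
quadrants where $\eps Fa<0$. Away from the nodes, it is a small
displacement of the real locus of the union. In particular, an arc $\alpha$
of some $A_i$ which contains no node has a nearby \emph{copy} $\tilde\alpha$
on $X$.

Two arcs $\alpha$ and $\beta$ of smooth curves $A$ and $B$ on $Y$ are
\emph{parallel} if
\begin{enumerate}
 \item in some coordinate rectangle on $Y(\RR)$, they are the graphs of
  smooth functions over the same closed interval, and
 \item every complex point of $A\cap B$ is a transverse intersection lying
  in the interiors of both $\alpha$ and $\beta$.
\end{enumerate}
The ends of $\alpha$ and $\beta$ over the same end of the interval are
\emph{matched}. At each point of $A\cap B$, two opposite quadrants lie
\emph{between} the two graphs. An equation of $B$ is based on $\alpha$, and
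an equation of $A$ is based on $\beta$.

\begin{lemma}\label{L:parallel}
 In~\eqref{E:pert}, suppose that $F$ is based on an arc $\alpha$ of $A_i$
 which contains no node. Then $\alpha$ and its copy $\tilde\alpha$ are
 parallel, so that $a_i$ is based on $\tilde\alpha$. At each point of
 $A_i\cap X$, the quadrants between $\alpha$ and $\tilde\alpha$ are those
 where $aG<0$.
\end{lemma}

\begin{proof}
 Trivialize $\mathcal O(1)$ near $\alpha$. Since $\alpha$ contains no node,
 there are coordinates $(t,\eta)$ on a rectangle around $\alpha$ with
 $\eta=a$. In this rectangle $\partial G/\partial\eta>0$ for small $\eps$.
 Hence $X(\RR)$ is a graph $\eta=\varphi(t)$ there, and $G$ has the sign of
 $\eta-\varphi(t)$. The region between the two graphs is therefore defined
 by $aG<0$. As a scheme, $A_i\cap X$ equals $A_i\cap\{F=0\}$. It thus
 consists of reduced points in the interior of $\alpha$, and these lie on
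 the graph of $\varphi$.
\end{proof}

Suppose that $A_i$ and $A_j$ have parallel arcs $\alpha$ and $\beta$ which
meet none of the other curves of the union. The perturbation~\eqref{E:pert}
\emph{passes between} $A_i$ and $A_j$ if, near every point of
$A_i\cap A_j$, the curve $X(\RR)$ lies in the quadrants between $\alpha$
and $\beta$.

\begin{lemma}\label{L:between}
 If the perturbation passes between $A_i$ and $A_j$, then it replaces
 $\alpha\cup\beta$ by $|A_i\cap A_j|-1$ circles and two arcs, each joining a
 pair of matched ends. If $S=\{i,j\}$ and $F$ has no zero on $\alpha$, then
 this happens for one of the two signs of $\eps$.
\end{lemma}

\begin{proof}
 At each crossing of the two graphs, the perturbation joins the two
 half-branches on the left, and also the two on the right. The pieces of
 $\alpha$ and $\beta$ between consecutive crossings therefore close up into
 a circle, and the outermost pieces form the two arcs.

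 For the second statement, trivialize $\mathcal O(1)$ on the rectangle. The
 vertical derivative of $a_i$ has constant sign along $\alpha$, and that of
 $a_j$ has constant sign along $\beta$. Thus $a_ia_j$ has one and the same
 sign in the quadrants between the graphs at all crossings. The sign of $F$
 is also the same at all crossings, and we choose $\eps$ so that
 $\eps Fa_ia_j<0$ in those quadrants.
\end{proof}

\begin{lemma}\label{L:two}
 Let $S=\{i,j\}$. Suppose that $A_i$ and $A_j$ are $M$-curves with parallel
 arcs $\alpha$ and $\beta$ on their real components $O_i$ and $O_j$. If the
 perturbation passes between them, then $X$ is an $M$-curve. One component
 of $X(\RR)$ consists of copies of $O_i\setminus\alpha$ and
 $O_j\setminus\beta$, joined at the matched ends.
\end{lemma}

\begin{proof}
 The description of this component follows from Lemma~\ref{L:between}.
 Besides it, $X(\RR)$ has $\nu-1$ new circles and the copies of the
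 $g_i+g_j$ other real components of $A_i$ and $A_j$. The total
 $g_i+g_j+\nu$ equals $g(X)+1$, by~\eqref{E:genus}.
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

In \S\S3.1 and 3.3, $C=\{x=0\}$ is an $M$-curve on $Y$ and $u=\deg x$. When
several disjoint arcs are marked on a circle, we say that an end of one of
them \emph{faces} the next marked arc in its direction.

\subsection{Harnack's construction}

\begin{prop}\label{P:Harnack}
 Suppose that forms of degrees $u$ and $2u$ are based on disjoint arcs $I$
 and $J$ of a component $O$ of $C(\RR)$. For every $e\ge1$, there is a form
 of degree $eu$ which cuts an $M$-curve $X$ on $Y$.

 Suppose also that forms $f_1$ and $f_2$ are based on arcs $K_1$ and $K_2$,
 one in each component of $O\setminus(I\cup J)$. Then $X$ may be chosen so
 that $x$, $f_1$, and $f_2$ are based on disjoint arcs of one component of
 $X(\RR)$. The same holds with $f_2$ omitted.
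\end{prop}

\begin{proof}
 If $f_j$ is not given, choose $K_j$ arbitrarily in its component and ignore
 the statements about $f_j$. Put $I_k=I$ for odd $k$ and $I_k=J$ for even
 $k$. By Lemma~\ref{L:power}, there is a form $F_k$ of degree $ku$ based on
 $I_k$. Set
 $$
   P_1\ =\ x+\eps_1F_1\qquad\text{and}\qquad
   P_{k+1}\ =\ xP_k+\eps_{k+1}F_{k+1}\,.
 $$
 We show that for suitable $\eps_k$, the curve $X_k=\{P_k=0\}$ is an
 $M$-curve with disjoint arcs $E_k$, $L_k^1$, $L_k^2$ on one component such
 that
 \begin{enumerate}
  \item $E_k$ is parallel to $I_k$, and $f_j$ is based on $L_k^j$,
  \item the end of $E_k$ facing $L_k^j$ is matched with the end of $I_k$
   facing $K_j$.
 \end{enumerate}
 For $k=1$, take the copies of $I$, $K_1$, and $K_2$, and use
 Lemma~\ref{L:parallel}.

 Suppose that this holds for $k$. Since $F_{k+1}$ has no zero on $I_k$, we
 may choose the sign of $\eps_{k+1}$ so that the perturbation passes between
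 $C$ and $X_k$. By Lemma~\ref{L:two}, $X_{k+1}$ is an $M$-curve, and one of
 its components contains the copies of
 $$
   L_k^1,\quad K_1,\quad I_{k+1},\quad K_2,\quad L_k^2
 $$
 in this cyclic order. Let $E_{k+1}$ be the copy of $I_{k+1}$, which is
 parallel to $I_{k+1}$ by Lemma~\ref{L:parallel}. Let $L^j_{k+1}$ consist of
 the copies of $K_j$ and $L_k^j$ and the gap between them. The zeros of
 $f_j$ on $C\cup X_k$ are simple and lie in the interiors of $K_j$ and
 $L^j_k$, so $f_j$ is based on $L^j_{k+1}$. The cyclic order gives (2).
 Take $X=X_e$.
\end{proof}

\subsection{Compatible curves}

Let $T\subset\{1,2,3,4\}$. Suppose that for each $i\in T$ we have an
$M$-curve $A_i=\{a_i=0\}$ on $Y$, a component $O_i$ of $A_i(\RR)$, and three
disjoint arcs $I_{ij}$ of $O_i$, indexed by the elements $j\ne i$ of
$\{1,2,3,4\}$. We call these curves \emph{compatible} if the following
holds for all distinct $i,j\in T$.
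\begin{enumerate}
 \item[$(*)$] The arcs $I_{ij}$ and $I_{ji}$ are parallel, and for each
  $k\ne i,j$, the end of $I_{ij}$ facing $I_{ik}$ is matched with the end of
  $I_{ji}$ facing $I_{jk}$.
\end{enumerate}
Compatible curves meet transversally at real points. No three of them meet,
as the arcs on each curve are disjoint. The next lemma adds one more curve
to a compatible family.

\begin{lemma}\label{L:add}
 Let $A_i$, for $i\in S$, be two or three compatible curves, and let
 $l\notin S$. Let $F$ be a form of degree $\sum_{i\in S}\deg a_i$ which is
 based on $I_{il}$ for each $i\in S$. Suppose that the perturbation
 $$
   a_l\ =\ \prod_{i\in S}a_i+\eps F
 $$
 passes between every two of these curves. Then $A_l=\{a_l=0\}$ is an
 $M$-curve, and it has arcs $I_{lj}$ for which the curves indexed by
 $S\cup\{l\}$ are compatible.

 If $|S|=2$ and $k$ is the fourth index, then any given form which is based
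 on $I_{ik}$ for both $i\in S$ is based on $I_{lk}$.
\end{lemma}

\begin{proof}
 The nodes on $A_i$ lie in the arcs $I_{ij}$ with $j\in S$, so $F$ vanishes
 at none of them. For $i\in S$, let $I_{li}$ be the copy of $I_{il}$. These
 two arcs are parallel by Lemma~\ref{L:parallel}.

 Suppose first that $S=\{i,j\}$. By Lemma~\ref{L:two} and $(*)$, $A_l$ is an
 $M$-curve, and one component $O_l$ of $A_l(\RR)$ contains the copies of
 $$
   I_{il},\quad I_{ik},\quad I_{jk},\quad I_{jl}
 $$
 in this cyclic order. Let $I_{lk}$ consist of the copies of $I_{ik}$ and
 $I_{jk}$ and the gap between them. The last statement of the lemma holds
 because simple real zeros persist. The end of $I_{il}$ facing $I_{ik}$ is
 matched with the end of $I_{li}$ facing $I_{lk}$. The other two ends face
 $I_{ij}$ and $I_{lj}$. This proves $(*)$ for $i,l$, and the pair $j,l$ is
 symmetric.

 Now suppose that $S=\{i,j,k\}$. The complement of $I_{ij}\cup I_{ik}$ in
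 $O_i$ has two components. Call the one containing $I_{il}$ \emph{long} and
 the other \emph{short}, and do the same on $O_j$ and $O_k$. By $(*)$ and
 Lemma~\ref{L:between}, the perturbation joins short pieces to short pieces
 and long pieces to long pieces. The three short pieces form one circle, and
 the three long pieces form another circle $O_l$. There are also $\nu-3$
 circles from the three pairs of parallel arcs, and the copies of the other
 real components of the three curves. Thus $A_l(\RR)$ has
 $$
   2+(\nu-3)+g_i+g_j+g_k\ =\ g(A_l)+1
 $$
 components, by~\eqref{E:genus}. The circle $O_l$ contains the disjoint arcs
 $I_{li}$, $I_{lj}$, and $I_{lk}$. Leave $I_{li}$ by the end matched with
 the end of $I_{il}$ facing $I_{ij}$. We follow the long piece of $O_i$ to
 $I_{ij}$, cross to the long piece of $O_j$, and arrive at $I_{lj}$. This
 proves $(*)$ for $i,l$, and the other pairs are symmetric.
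\end{proof}

\subsection{A construction which preserves bases}

\begin{prop}\label{P:seven}
 \mbox{ }
 \begin{enumerate}
  \item[(i)] If $C$ has bases of ranks $(u,2u,4u)$ and $1\le e\le7$, then
   some form of degree $eu$ cuts on $Y$ an $M$-curve with bases of ranks
   $(u,2u,4u)$.
  \item[(ii)] If $C$ has bases of ranks $(u,2u)$ and $1\le e\le3$, then some
   form of degree $eu$ cuts on $Y$ an $M$-curve with bases of ranks
   $(u,2u)$.
 \end{enumerate}
\end{prop}

\begin{proof}
 We first prove (i). Put $a_1=x$ and $A_1=C$. Let $y$, $q$, and $r$ be forms
 of degrees $u$, $2u$, and $4u$ based on disjoint arcs $I_{12}$, $I_{13}$,
 and $I_{14}$ of a component $O_1$. The forms $q$ and $r$ have even degree.
 Changing their signs if necessary, we may assume that $q>0$ on
 $O_1\setminus I_{13}$ and $r>0$ on $O_1\setminus I_{14}$. For positive
 numbers $1\gg\eps_2\gg\eps_3\gg\eps_4$, set
 $$
   a_2\ =\ a_1+\eps_2\,y\,,\qquad
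   a_3\ =\ a_1a_2+\eps_3\,q\,,\qquad
   a_4\ =\ a_1a_2a_3+\eps_4\,r\,.
 $$
 The forms $a_1,a_2,a_3,a_4$ have degrees $u,u,2u,4u$.\medskip

 \noindent{\bf Claim.} The four curves $A_i=\{a_i=0\}$ are compatible
 $M$-curves. At each point where two of them meet, the quadrants between
 them are those where $a_1a_2a_3a_4<0$.\medskip

 \noindent{\it Proof of Claim.} The curve $A_2$ is a small deformation of
 $A_1$, so it is an $M$-curve. Let $I_{21}$, $I_{23}$, and $I_{24}$ be the
 copies of $I_{12}$, $I_{13}$, and $I_{14}$. Then $q$ is based on $I_{23}$,
 and $r$ is based on $I_{24}$ and positive on $I_{23}$. By
 Lemma~\ref{L:parallel}, $A_1$ and $A_2$ are compatible, and the quadrants
 between them are those where $a_1a_2<0$.

 The points of $A_1\cap A_2$ lie in $I_{12}$, where $q>0$. Hence the
 perturbation $a_3$ passes between $A_1$ and $A_2$. Lemma~\ref{L:add}, with
 $S=\{1,2\}$ and $l=3$, shows that $A_1,A_2,A_3$ are compatible and that $r$
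 is based on $I_{34}$. At every point where two of these three curves meet,
 the quadrants between them are those where $a_1a_2a_3<0$. For the points
 on $A_3$ this is Lemma~\ref{L:parallel}. At the points of $A_1\cap A_2$ it
 holds because $a_3=\eps_3q>0$ there.

 All of these points lie in $I_{12}\cup I_{13}\cup I_{23}$, where $r>0$.
 Hence the perturbation $a_4$ passes between every two of $A_1,A_2,A_3$.
 Lemma~\ref{L:add}, with $S=\{1,2,3\}$ and $l=4$, shows that all four curves
 are compatible. The statement about quadrants follows from
 Lemma~\ref{L:parallel} at the points on $A_4$, and from $a_4=\eps_4r>0$ at
 the others. This proves the Claim.\medskip

 On each of the four curves, the equations of the other three are based on
 disjoint arcs of one component. Thus $A_1$, $A_3$, and $A_4$ have bases of
 ranks $(u,2u,4u)$, $(u,u,4u)$, and $(u,u,2u)$. By Lemma~\ref{L:power}, this
 proves (i) for $e=1,2,4$.

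 For $e=3,5,6,7$, let $S$ be respectively
 $$
   \{1,3\}\,,\qquad\{1,4\}\,,\qquad\{3,4\}\,,\qquad\{1,3,4\}\,,
 $$
 so that $\prod_{i\in S}a_i$ has degree $eu$. The form $a_2$ is based on
 $I_{i2}$ for each $i\in S$. By Lemma~\ref{L:power}, there is a form $F$
 close to $a_2^e$ which is based on the same arcs. Consider
 $$
   X\ =\ \Bigl\{\,\prod_{i\in S}a_i+\eps F=0\,\Bigr\}\,.
 $$
 When $|S|=2$, Lemma~\ref{L:between} gives a sign of $\eps$ for which this
 perturbation passes between the two curves. When $e=7$, take $\eps>0$. The
 form $a_2$ vanishes at no node of $A_1\cup A_3\cup A_4$, and $Fa_2$ is
 close to $a_2^8$, so $Fa_2>0$ at every node. Near the nodes, $X(\RR)$ lies
 where $Fa_1a_3a_4<0$, that is, where $a_1a_2a_3a_4<0$. By the Claim, the
 perturbation passes between every two of the three curves.

 In all four cases we may apply Lemma~\ref{L:add} with $l=2$, and with $X$
 taking the place of $A_2$. It shows that $X$ is an $M$-curve on which
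 $a_1$, $a_3$, and $a_4$ are based on disjoint arcs of one component. For the
 forms indexed by $S$ this follows from compatibility, and for the remaining
 form, if any, it is the last statement of that lemma. These forms have
 degrees $u$, $2u$, and $4u$, which proves (i).

 For (ii), choose $y$ and $q$ as above, and let $I_{14}$ be any arc of $O_1$
 disjoint from $I_{12}$ and $I_{13}$. The proof that $A_1,A_2,A_3$ are
 compatible did not use $r$. The curve $A_3$ has bases of ranks $(u,u)$,
 which settles $e=2$. For $e=3$, construct $X$ as above with $S=\{1,3\}$.
 The forms $a_1$ and $a_3$ give it bases of ranks $(u,2u)$.
\end{proof}

\subsection{Completion of the proof}

Begin with a real line in $\PP^n$, defined by $n-1$ linear forms. It is an
$M$-curve with bases of ranks $(1,1,1,1)$, as each of its real points is a
hyperplane section. Propositions~\ref{P:Harnack} and~\ref{P:seven} replace
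one equation of a complete intersection and leave the others unchanged. The
new curve is a smooth divisor in the smooth locus of $Y$, so the
differentials of its equations are again independent. Having bases is a
property of the curve, and so the next step may be applied to any one of
its equations.\medskip

\noindent{\it Proof of Theorem~\ref{T:main}(i).} If there is an arbitrary
degree, apply Proposition~\ref{P:Harnack} to raise one linear equation to
that degree. This equation is not changed again. In either case we have an
$M$-curve with bases of ranks $(1,1,1)$, and hence of ranks $(1,2,4)$.

We now proceed in rounds $i=0,1,\dots,m$. To each degree which fits the
scale, assign one expression $e\,u_i$; its equation will be finished in
round $i$. At the start of round $i$, the curve has bases of ranks
$(u_i,2u_i,4u_i)$ and every unfinished equation has degree $u_i$. Apply
Proposition~\ref{P:seven}(i) to the unfinished equations one after another.
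Multiply the degree by $e$ if the equation is to be finished in this round
with degree $e\,u_i$. Otherwise multiply it by $u_{i+1}/u_i$ if $i<m$, and
leave it alone if $i=m$. After each step we again have an $M$-curve with
bases of ranks $(u_i,2u_i,4u_i)$. When $i<m$, Lemma~\ref{L:power} then gives
the bases of ranks $(u_{i+1},2u_{i+1},4u_{i+1})$ needed for the next round.

After round $m$, at most one equation is unfinished. It has degree $u_m$,
and Proposition~\ref{P:Harnack} raises its degree to any multiple of $u_m$.
\qed\medskip

\noindent{\it Proof of Theorem~\ref{T:main}(ii).} If $n\le3$, this is a case
of (i). Otherwise, order the degrees so that $d_i\le3$ for $i>3$. Apply
Proposition~\ref{P:Harnack} to raise the first equation to degree $d_1$,
which leaves bases of ranks $(1,1,1)$. Apply it again to raise the second
equation to degree $d_2$, which leaves bases of ranks $(1,1)$, and hence of
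ranks $(1,2)$. By Proposition~\ref{P:seven}(ii), we may raise the equations
with $i>3$ to their degrees one at a time, retaining bases of ranks
$(1,2)$. A last application of Proposition~\ref{P:Harnack} raises the third
equation to degree $d_3$.\qed

\section{Not every multidegree}

The two constructions complement each other. Proposition~\ref{P:Harnack}
allows any factor but loses a base, while Proposition~\ref{P:seven} keeps
its bases but allows only the factors which are sums of distinct elements
of $\{1,2,4\}$. The loss in the first cannot be offset by starting with more
linear bases. Mikhalkin~\cite{Mi} showed that a plane $M$-curve of degree at
least $3$ does not have bases of ranks $(1,1,1,1)$.

The argument of \S3.4 would give an $M$-curve of every multidegree if
Proposition~\ref{P:seven}(ii) held for $u=1$ and every $e$. We do not know
whether it does. The following question is the part of that statement which
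an induction would need.\medskip

\noindent{\bf Question.} {\it Is there, in every multidegree, an $M$-curve
on which some hyperplane section and some quadric section are reduced and
lie on disjoint arcs of one real component?}

\end{document}
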